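\documentclass{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\newtheorem*{discussion}{Discussion}

\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\oP}{\overline{P}}
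\newcommand{\oT}{\overline{T}}
\newcommand{\oa}{\overline{a}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Dynamic Programming under Parameter Uncertainty]
{A Short Proof of the Dynamic Programming Principle under Parameter Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear expectation; dynamic programming; martingale problem;
measurable selection; Knightian uncertainty}

\begin{abstract}
We give a short proof of the dynamic programming principle for martingale
problems with parameter uncertainty, in the general framework of Criens. The
drift and the localizing times of an admissible law are encoded by one point of
a Polish space, which is selected together with the law. Admissibility then
becomes a countable list of conditions on expectations, and these can be
conditioned and pasted by hand. Semimartingale characteristics are not needed.
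\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the value function
\[
v(t,\omega)=\sup_{P\in\cC(t,\omega)}E^P[\psi]
\]
on the space of continuous or c\`adl\`ag paths in a Polish space. The set
\(\cC(t,\omega)\) consists of the laws that follow \(\omega\) up to time \(t\)
and under which, from then on, countably many test processes \(Y^u\) are special
semimartingales whose joint drift lies in a prescribed random set \(\Theta\).
Criens \cite{C} introduced this model as a martingale problem with an uncertain
generator. It covers nonlinear L\'evy processes, Markov chains with uncertain
rates and stochastic partial differential equations with uncertain coefficients.
The first main result of \cite{C}, on which the nonlinear Markov and semigroup
properties in that paper rest, is the \emph{dynamic programming principle (DPP)}
\[
v(t,\omega)=\sup_{P\in\cC(t,\omega)}E^P[v(\tau,X)].
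\]

Nutz and van Handel \cite{NvH} and El Karoui and Tan \cite{ET} reduced such
identities to three properties of \(\cC\): an analytic graph, stability under
conditioning and stability under pasting. For laws of semimartingales with
jumps, these were verified by Neufeld and Nutz \cite{NN17}, on the basis of
their theorem that semimartingale characteristics can be chosen measurably in
the law \cite{NN14}. We refer to \cite{CN1,CN2} for path-dependent models and to
\cite{PRS} for a recent use of measurable characteristics. The proof in
\cite[Section~6]{C} follows this route. Besides \cite{NN14}, it uses a
measurable Lebesgue decomposition and the behavior of characteristics under
shifts and conditioning. For the pasted law, it establishes in turn the
semimartingale property (by the Bichteler--Dellacherie theorem), specialness,
absolute continuity of the compensator and the constraint on the drift.

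The purpose of this note is to prove the DPP without any of these steps. We do
not compute the drift from the law. Instead, we attach to each admissible law a
\emph{certificate}, which consists of a drift and of localizing times for the
compensated test processes. The argument has three parts.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item Up to null sets, all certificates occur in a single measurable family
indexed by a Polish space. Hence, laws and certificates can be selected jointly.
\item A certificate of a law also certifies its conditional laws.
\item A pasted law is certified by the concatenation of the certificates. The
required integrability is automatic, because each localizing sequence can be
slowed down until its \(n\)-th stopped martingale has an \(L^1\)-norm of order
at most \(n\).
\end{enumerate}
Apart from basic martingale theory and Galmarino's test, we only use the
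classical projection and selection theorems for analytic sets. The set
\(\Theta\) need not be convex, closed or bounded, and the jumps of the test
processes are arbitrary. Our argument shows that the graph of \(\cC\) is
analytic, which is what the DPP requires. It does not recover the auxiliary fact
from \cite{C} that this graph is Borel.

Let us indicate which ideas are borrowed. The closest precedent for (i) and
(iii) is \cite[Section~3]{NN13}, where, building on \cite{ST}, a volatility
process is selected from a Polish space of processes and then concatenated. That
space is an \(L^0\)-space over Wiener measure, whereas no reference measure is
available here. We replace it by a universal limit of simple processes, a
folklore construction from measure theory. Countable families of martingale
tests are standard for controlled martingale problems \cite{ET,FZ}, where the
control is a coordinate of the sample space and localization is canonical. In
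our setting, the drift has to be adapted to \(X\) itself, and unbounded jumps
prevent localization by exit times. This is why both are put into the
certificate. Part (ii) is the argument of Stroock and Varadhan
\cite[Theorem~1.2.10]{SV}, and the final deduction of the DPP is the usual one
from \cite{ET,NvH}.

The note is organized as follows. Section~\ref{sec: setting} contains the
framework and the theorem. There, we spell out two conditions that are implicit
in \cite{C}, namely that \(\Theta\) does not look into the future and that the
expectations defining \(v(t,\omega)\) exist, and we show that the identity can
fail without either of them. The proof is given in Section~\ref{sec: proof}.

\section{The Framework and the Dynamic Programming Principle}\label{sec: setting}

\subsection{The Framework}
Fix a Polish space \(F\). Let \(\Omega\) be the Polish space of all continuous,
or of all c\`adl\`ag, paths \(\bR_+\to F\), with Borel \(\sigma\)-field \(\cF\)
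and coordinate process \(X\). We write \(\F=(\cF_s)_{s\ge0}\) for the raw
filtration of \(X\) and \(\F_+\) for its right-continuous version. Unless we say
otherwise, stopping times refer to \(\F\). The Polish space of probability
measures on \(\Omega\) is \(\fP(\Omega)\), and \(\lambda\) is Lebesgue measure.

Let \(\bK\in\{\bR,\mathbb{C}\}\) and let \(U\) be a countable set. The data are
\(\bK\)-valued c\`adl\`ag adapted processes \(Y^u\), \(u\in U\), with
\(Y^u_{s+t}(\omega)=Y^u_s(\omega(\,\cdot+t))\), and a set-valued map
\(\Theta\colon\bR_+\times\Omega\twoheadrightarrow\bK^U\). For
\((t,\omega)\in\bR_+\times\Omega\), let \(\cC(t,\omega)\) be the set of all
\(P\in\fP(\Omega)\) with the following properties:
\begin{itemize}[leftmargin=1cm]
\item \(P(X=\omega\text{ on }[0,t])=1\);
\item each \(Y^u_{\cdot+t}\) is a special \(P\)-semimartingale for the
right-continuous natural filtration of \(X_{\cdot+t}\), and its predictable
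finite variation part \(\mathsf{A}^u\) is absolutely continuous;
\item \((d\mathsf{A}^u/d\lambda)_{u\in U}\in\Theta(\,\cdot+t,X)\) holds
\((\lambda\otimes P)\)-a.e.
\end{itemize}
This is the set from \cite{C}, in the form given in \cite[Remark~2.3~(ii)]{C}.
The standing assumptions of that paper are the following.

\begin{SA}
The graph \(\gr\Theta=\{(s,\omega,g)\colon g\in\Theta(s,\omega)\}\) is Borel,
and all sets \(\cC(t,\omega)\) are nonempty.
\end{SA}

\subsection{The Dynamic Programming Principle}
Let \(\psi\colon\Omega\to[-\infty,\infty]\) be upper semianalytic, which means
that \(\{\psi>c\}\) is analytic for all \(c\in\bR\). We say that \(E^P[\psi]\)
\emph{exists} if \(E^P[\psi^+]\) or \(E^P[\psi^-]\) is finite. Expectations that
do not exist are assigned the value \(-\infty\). Set
\[
v(t,\omega)\triangleq\sup_{P\in\cC(t,\omega)}E^P[\psi].
\]
We call \(\Theta\) \emph{non-anticipative} if \(\Theta(s,\omega)\) depends on
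\(\omega\) only through its restriction to \([0,s]\). The next result is
\cite[Theorem~2.5]{C}. It is proved in Section~\ref{sec: proof}.

\begin{theorem}[Dynamic Programming Principle]\label{theo: DPP}
The function \(v\) is upper semianalytic. For all
\((t,\omega)\in\bR_+\times\Omega\) and all stopping times \(\tau\) with
\(t\le\tau<\infty\),
\begin{equation}\label{eq: DPP}
v(t,\omega)=\sup_{P\in\cC(t,\omega)}E^P[v(\tau,X)],
\end{equation}
provided that \(\Theta\) is non-anticipative and that \(E^P[\psi]\) exists for
all \(P\in\cC(t,\omega)\). The inequality \(\le\) holds without these two
conditions.
\end{theorem}

\begin{discussion}[The two conditions]
Neither condition is displayed in \cite{C}, but both are implicit there. The
first holds in all examples of \cite{C}, and it is used in
\cite[Section~6.3]{C} when the drift constraint before \(\tau\) is transferred
from a law to its pasting. The second says that the expectations defining
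\(v(t,\omega)\) make sense. It holds, for instance, when \(\psi\) is bounded
from one side. The following examples on \(\Omega=C(\bR_+;\bR)\) show that
neither can be dropped.

(a) Take the single test process \(Y\equiv0\). Let \(\Theta(s,\omega)=\{1\}\) if
\(s<1\) and \(\omega(2)\ne0\), and let \(\Theta(s,\omega)=\{0\}\) otherwise. The
drift constraint requires \(X_2=0\) a.s.\ when \(t<1\), and it is void when
\(t\ge1\). For \(\psi=\1_{\{X_2\neq0\}}\), we get \(v(0,\cdot)\equiv0\) and
\(v(1,\cdot)\equiv1\), so \eqref{eq: DPP} fails.

(b) Take the test processes \(X\) and \(X^2\), and let
\(\Theta\equiv\{(0,1)\}\). By L\'evy's characterization, the only element of
\(\cC(t,\omega)\) continues \(\omega\) after time \(t\) by a Brownian motion.
For \(\psi=c+e^{X_1^2}(X_2-X_1)\) with \(c\in\bR\), we have
\(v(1,\cdot)\equiv c\), while \(\psi^+\) and \(\psi^-\) both have infinite mean
under Wiener measure. As \(c\) is arbitrary, no convention for the value of
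\(\infty-\infty\) makes \eqref{eq: DPP} true for all \(\psi\).
\end{discussion}

\section{Proof of the Dynamic Programming Principle: Theorem~\ref{theo: DPP}}
\label{sec: proof}

Passing to real and imaginary parts, we assume that \(\bK=\bR\). We use three
classical facts, in which \(S\) and \(S'\) are Polish spaces.
\begin{enumerate}[label=(F\arabic*),leftmargin=1.1cm]
\item \emph{Galmarino's test} \cite[Theorem~IV.100]{DM}. Let \(\tau\) be a
finite stopping time. If \(\alpha'=\alpha\) on \([0,\tau(\alpha)]\), then
\(\tau(\alpha')=\tau(\alpha)\). A Borel function on \(\Omega\) is
\(\cF_\tau\)-measurable if and only if it agrees on any two such paths.
\item \emph{Integration} \cite[Propositions~7.29 and 7.48]{BS}. If
\(f\colon S\times\Omega\to[0,\infty]\) is Borel, then so is
\((x,P)\mapsto E^P[f(x,\cdot)]\). The map \(P\mapsto E^P[\psi]\) is upper
semianalytic.
\item \emph{Selection} \cite[Propositions~7.47 and 7.50]{BS}. Let
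\(G\subset S\times S'\) be Borel with nonempty sections \(G_x\), and let \(f\)
be upper semianalytic on \(S\times S'\). Then
\(f^*(x)\triangleq\sup_{y\in G_x}f(x,y)\) is upper semianalytic. For each
\(\varepsilon>0\), there is a universally measurable \(\varphi\colon S\to S'\)
with \(\varphi(x)\in G_x\) and
\(f(x,\varphi(x))\ge(f^*(x)-\varepsilon)\wedge\varepsilon^{-1}\) for all \(x\).
\end{enumerate}

\subsection{Certificates}
For each \(q\in\bQ_+\), fix a countable algebra \(\cA_q\) that generates
\(\cF_q\). Let \(\sP\) be the \(\sigma\)-field on \(\bR_+\times\Omega\)
generated by the countably many sets
\begin{equation}\label{eq: generators}
(q,\infty)\times A,\qquad q\in\bQ_+,\ A\in\cA_q.
\end{equation}
Away from time zero, which plays no role, this is the predictable
\(\sigma\)-field of both \(\F\) and \(\F_+\), and we call \(\sP\)-measurable
processes predictable. For an \(\bR^U\)-valued predictable process \(a\) and
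finite random times \(\sigma,\rho\), set
\[
\Delta^u_a(\sigma,\rho)\triangleq\1_{\{\sigma<\rho\}}
\Big(Y^u_\rho-Y^u_\sigma-\int_\sigma^\rho a^u_r\,dr\Big),
\]
where an integral that does not converge absolutely is read as zero. On every
path for which \(a^u\) is locally integrable on \([\sigma,\infty)\), and for
every finite time \(\tau\),
\begin{equation}\label{eq: split}
\Delta^u_a(\sigma,\rho)=\Delta^u_a(\sigma,\rho\wedge\tau)
+\Delta^u_a(\sigma\vee\tau,\rho).
\end{equation}

\begin{definition}
A \emph{pair} \((a,T)\) consists of an \(\bR^U\)-valued predictable process
\(a\) and of \(\F_+\)-stopping times \(T^u_n\le n\), for \(u\in U\) and
\(n\in\bN\). It is a \emph{certificate} of \(P\) at \((t,\omega)\) if the
following hold.
\begin{enumerate}[label=(C\arabic*),leftmargin=1.1cm]
\item \(P\)-a.s., we have \(X=\omega\) on \([0,t]\) and \(a_s\in\Theta(s,X)\)
for \(\lambda\)-a.a.\ \(s>t\), and, for each \(u\), the path of \(a^u\) is
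locally integrable on \([t,\infty)\) and \(T^u_n\to\infty\).
\item For all \(u\in U\), \(n\in\bN\), \(q\in\bQ_+\) and \(A\in\cA_q\),
\[
E^P\big[|\Delta^u_a(q\vee t,T^u_n)|\big]<\infty,\qquad
E^P\big[\Delta^u_a(q\vee t,T^u_n)\1_A\big]=0.
\]
\end{enumerate}
The certificate is \emph{normalized} if the first expectation in (C2) is always
at most \(n\).
\end{definition}

\begin{lemma}\label{lem: certificate}
\quad
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item If \((a,T)\) is a certificate of \(P\) at \((t,\omega)\), then
\(P\in\cC(t,\omega)\). Moreover, for each finite stopping time \(\sigma\ge t\),
the variable \(\Delta^u_a(\sigma,T^u_n)\) is \(P\)-integrable and
\begin{equation}\label{eq: OS}
E^P\big[\Delta^u_a(\sigma,T^u_n)\mid\cF_\sigma\big]=0.
\end{equation}
\item Every \(P\in\cC(t,\omega)\) has a normalized certificate at
\((t,\omega)\).
\end{enumerate}
\end{lemma}

\begin{proof}
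We first rephrase the definition of \(\cC(t,\omega)\). Suppose that
\(P(X=\omega\text{ on }[0,t])=1\). Then \((\cF_{t+s})_{s\ge0}\) and the natural
filtration of \(X_{\cdot+t}\) have the same usual \(P\)-augmentation.
Augmentation changes local martingales, stopping times and predictable processes
only on null sets, and an absolutely continuous predictable process has a
predictable density; see \cite[Chapter~I]{JS}, in particular Proposition~I.3.13.
Hence, \(P\in\cC(t,\omega)\) if and only if some predictable \(a\) meets the
requirements on \(a\) in (C1) and turns each
\[
M^u\triangleq\Delta^u_a(t,\cdot\,)
\]
into a \(P\)-\(\F_+\)-local martingale. We now fix \(u\) and drop it from the
notation. As \(M\) vanishes on \([0,t]\), we have \(P\)-a.s.
\begin{equation}\label{eq: Delta M}
\Delta_a(\sigma\vee t,\rho)=M_\rho-M_{\sigma\wedge\rho}.
\end{equation}

(i) By \eqref{eq: Delta M} and (C2) with \(q=0\), the variable \(M_{T_n}\) is
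integrable. Since \(M_{q\wedge T_n}\) is \(\cF_q\)-measurable, (C2) gives
\(E^P[M_{T_n}\mid\cF_q]=M_{q\wedge T_n}\) for all \(q\in\bQ_+\). Letting \(q\)
decrease to \(s\), we obtain \(E^P[M_{T_n}\mid\cF_{s+}]=M_{s\wedge T_n}\) from
backward martingale convergence and right-continuity. Thus,
\(M_{\cdot\wedge T_n}\) is a uniformly integrable \(\F_+\)-martingale. The times
\(\inf_{m\ge n}T_m\) localize \(M\), so \(P\in\cC(t,\omega)\). The second claim
is optional stopping, by \eqref{eq: Delta M}.

(ii) Take \(a\) as above and a localizing sequence \(0=S_0\le S_1\le\cdots\) for
\(M\) with \(S_k\le k\). Let \(k(n)\) be the largest \(k\le n\) with
\(2E^P[|M_{S_k}|]\le n\). It exists because \(M_{S_0}=0\), and
\(k(n)\to\infty\) because every \(M_{S_k}\) is integrable. Set
\(T_n\triangleq S_{k(n)}\). Then (C1) holds, and (C2) follows from
\eqref{eq: Delta M} and the martingale property. Finally,
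\(E^P[|M_{T_n}-M_{q\wedge T_n}|]\le2E^P[|M_{T_n}|]\le n\).
\end{proof}

\subsection{The measurable graph}
We now list all pairs, up to null sets, in a way that does not depend on the
measure.

\begin{lemma}\label{lem: codes}
There are a Polish space \(Z\) and pairs \((a^z,T^z)\), \(z\in Z\), with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1cm]
\item The map \((z,s,\alpha)\mapsto a^z_s(\alpha)\) is
\(\cB(Z)\otimes\sP\)-measurable, and, for all \(u,n\) and \(s\), the set
\(\{(z,\alpha)\colon T^{z,u}_n(\alpha)<s\}\) belongs to \(\cB(Z)\otimes\cF_s\).
\item For every \(P\in\fP(\Omega)\) and every pair \((a,T)\), there is a
\(z\in Z\) such that \(a^z=a\) holds \((\lambda\otimes P)\)-a.e.\ and \(T^z=T\)
holds \(P\)-a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(g_1,g_2,\dots\) enumerate the rational-valued simple functions over the
countable algebra generated by the sets \eqref{eq: generators}. For
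\(c\in\bN^\bN\), set \(\Phi^c\triangleq\lim_k g_{c_k}\) where this limit exists
in \(\bR\), and \(\Phi^c\triangleq0\) elsewhere. Then \(\Phi\) is
\(\cB(\bN^\bN)\otimes\sP\)-measurable. For
\(z\in Z\triangleq(\bN^\bN)^{U\times\{0,1,2,\dots\}}\), define
\[
a^{z,u}\triangleq\Phi^{z(u,0)},\qquad
T^{z,u}_n\triangleq n\wedge\inf\big\{q\in\bQ_+\colon\Phi^{z(u,n)}_q=1\big\}.
\]
Since \((c,\alpha)\mapsto\Phi^c_q(\alpha)\) is
\(\cB(\bN^\bN)\otimes\cF_q\)-measurable, these are pairs and (i) holds.

For (ii), let \(\nu\) be a finite measure on \(\bR_+\) that dominates
\(\lambda\) and charges every rational point. The functions \(g_j\) are dense
among the real predictable processes for convergence in
\((\nu\otimes P)\)-measure. Passing to an a.e.\ convergent subsequence, we see
that each such process equals some \(\Phi^c\) outside a
\((\nu\otimes P)\)-null set. Choose \(z(u,0)\) in this way for \(a^u\), and
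choose \(z(u,n)\) for the process \(s\mapsto\1_{\{T^u_n<s\}}\). The latter is
then reproduced \(P\)-a.s.\ at all rational times, which gives
\(T^{z,u}_n=T^u_n\) a.s.
\end{proof}

Define
\[
G\triangleq\big\{(t,\omega,P,z)\colon(a^z,T^z)\text{ is a normalized
certificate of \(P\) at }(t,\omega)\big\}.
\]

\begin{corollary}\label{coro: graph}
The set \(G\subset\bR_+\times\Omega\times\fP(\Omega)\times Z\) is Borel.
Moreover, \(P\in\cC(t,\omega)\) if and only if \((t,\omega,P,z)\in G\) for some
\(z\in Z\).
\end{corollary}

\begin{proof}
The constraint in (C1) reads
\(\int_t^\infty\1\{(s,X,a^z_s)\notin\gr\Theta\}\,ds=0\). By
Lemma~\ref{lem: codes}~(i) and Fubini's theorem, the event in (C1) and the
integrands in (C2) are jointly Borel in \((t,\omega,z)\) and the path. There are
countably many of them, so \(G\) is Borel by (F2). The second claim follows from
Lemma~\ref{lem: certificate} and Lemma~\ref{lem: codes}~(ii), because being a
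normalized certificate of \(P\) is unaffected by changes on the null sets that
appear there.
\end{proof}

\subsection{Stability under Conditioning}
In this and the next subsection, we fix \((t,\omega)\), a stopping time \(\tau\)
with \(t\le\tau<\infty\), a law \(P\in\cC(t,\omega)\) and a certificate
\((a,T)\) of \(P\) at \((t,\omega)\).

\begin{lemma}\label{lem: conditioning}
Let \((P_\alpha)_{\alpha\in\Omega}\) be a regular conditional distribution of
\(P\) given \(\cF_\tau\). Then \(P_\alpha\in\cC(\tau(\alpha),\alpha)\) for
\(P\)-a.a.\ \(\alpha\).
\end{lemma}

\begin{proof}
We show that \((a,T)\) is a certificate of \(P_\alpha\) at
\((\tau(\alpha),\alpha)\) for \(P\)-a.a.\ \(\alpha\). The variable
\((\tau,X_{\cdot\wedge\tau})\) is \(\cF_\tau\)-measurable and takes values in a
Polish space. Hence, for \(P\)-a.a.\ \(\alpha\), we have \(P_\alpha\)-a.s.\
\(\tau=\tau(\alpha)\) and \(X=\alpha\) on \([0,\tau(\alpha)]\). The rest of (C1)
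is inherited from \(P\), since \(\tau\ge t\). For \(A\in\cA_q\), the identity
\eqref{eq: OS} with \(\sigma=q\vee\tau\) gives
\[
E^P\big[\Delta^u_a(q\vee\tau,T^u_n)\1_A\mid\cF_\tau\big]=0,
\]
with an integrable integrand. As there are only countably many \((u,n,q,A)\),
this is (C2) for \(P_\alpha\), for \(P\)-a.a.\ \(\alpha\).
\end{proof}

\subsection{Stability under Pasting}
We only have to paste laws that come with a measurable choice of normalized
certificates.

\begin{lemma}\label{lem: pasting}
Let \(\Theta\) be non-anticipative. Suppose that
\(\alpha\mapsto(Q_\alpha,\zeta(\alpha))\in\fP(\Omega)\times Z\) is
\(\cF_\tau\)-measurable and that
\((\tau(\alpha),\alpha,Q_\alpha,\zeta(\alpha))\in G\) for \(P\)-a.a.\
\(\alpha\). Then
\[
\oP\triangleq\int Q_\alpha\,P(d\alpha)\in\cC(t,\omega).
\]
\end{lemma}

\begin{proof}
Call \(\alpha\) good if \((\tau(\alpha),\alpha,Q_\alpha,\zeta(\alpha))\in G\).
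For good \(\alpha\), we have \(Q_\alpha\)-a.s.\ \(X=\alpha\) on
\([0,\tau(\alpha)]\). By (F1), every \(\cF_\tau\)-measurable variable, such as
\(\tau\) or \(\zeta\), is then \(Q_\alpha\)-a.s.\ equal to its value at
\(\alpha\). In particular, \(\oP=P\) on \(\cF_\tau\).

\smallskip
\emph{Step 1: The concatenated pair.} Write \(a^\zeta\) and \(T^\zeta\) for
\(\alpha\mapsto a^{\zeta(\alpha)}(\alpha)\) and
\(\alpha\mapsto T^{\zeta(\alpha)}(\alpha)\), and set
\[
\oa_s\triangleq\begin{cases}a_s,&s\le\tau,\\ a^\zeta_s,&s>\tau,\end{cases}
\qquad\qquad
\oT{}^u_n\triangleq\begin{cases}T^u_n,&T^u_n<\tau,\\
\tau\vee T^{\zeta,u}_n,&T^u_n\ge\tau.\end{cases}
\]
Since \(a\) is adapted and \(\{T^u_n<q\}\in\cF_q\) for all \(q\), the
restriction of \(a\) to \([0,\tau]\), the time \(T^u_n\wedge\tau\) and the event
\(\{T^u_n<\tau\}\) are determined by the path up to \(\tau\). As \(\zeta\) is
\(\cF_\tau\)-measurable, \((s,\alpha)\mapsto\zeta(\alpha)\) is predictable on
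\(\{s>\tau\}\), and \(\oa\) is predictable by Lemma~\ref{lem: codes}~(i). By the
same lemma,
\[
\{\oT{}^u_n<s\}=\bigcup_{q\in\bQ_+,\,q<s}\{T^u_n<q<\tau\}\ \cup\
\{\tau<s,\ T^u_n\ge\tau,\ T^{\zeta,u}_n<s\}\in\cF_s.
\]
Clearly, \(\oT{}^u_n\le n\). Thus, \((\oa,\oT)\) is a pair. By
Lemma~\ref{lem: certificate}~(i), it suffices to show that it is a certificate
of \(\oP\) at \((t,\omega)\).

\smallskip
\emph{Step 2: Property \textup{(C1)}.} Consider the event that \(X=\omega\) on
\([0,t]\), that \(a_s\in\Theta(s,X)\) for a.a.\ \(s\in(t,\tau]\), and that, for
each \(u\), the path of \(a^u\) is integrable on \([t,\tau]\) and
\(T^u_n\ge\tau\) for all large \(n\). It belongs to \(\cF_\tau\) by (F1),
because \(\Theta\) is non-anticipative. It has full measure under \(P\) and
therefore under \(\oP\).

Next, consider the event that \(a^\zeta_s\in\Theta(s,X)\) for a.a.\ \(s>\tau\)
and that, for each \(u\), the path of \(a^{\zeta,u}\) is locally integrable on
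\([\tau,\infty)\) and \(T^{\zeta,u}_n\to\infty\). It has full measure under
\(Q_\alpha\) for every good \(\alpha\) and therefore under \(\oP\). On the
intersection of the two events, \((\oa,\oT)\) has the properties listed in (C1).

\smallskip
\emph{Step 3: Property \textup{(C2)}.} Fix \(u,n,q\) and \(A\in\cA_q\). By
\eqref{eq: split}, we have \(\oP\)-a.s.
\[
\Delta^u_{\oa}(q\vee t,\oT{}^u_n)=H+K,
\]
where
\[
H\triangleq\Delta^u_a(q\vee t,T^u_n\wedge\tau),\qquad
K\triangleq\1_{\{T^u_n\ge\tau\}}\,\Delta^u_{a^\zeta}(q\vee\tau,T^{\zeta,u}_n).
\]
Again by \eqref{eq: split}, we have \(P\)-a.s.\
\(H=\Delta^u_a(q\vee t,T^u_n)-\Delta^u_a(q\vee\tau,T^u_n)\). Hence, \(H\) is
\(P\)-integrable and \(E^P[H\1_A]=0\) by \eqref{eq: OS}. The variable \(H\) is
determined by the path up to \(\tau\). So is \(H\1_A\), because \(H\) vanishes
unless \(q<\tau\). By (F1), both are \(\cF_\tau\)-measurable, and consequently
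\[
E^{\oP}[|H|]<\infty,\qquad E^{\oP}[H\1_A]=0.
\]
For good \(\alpha\), the variables \(\tau\), \(\zeta\) and
\(\1_{\{T^u_n\ge\tau\}}\) are \(Q_\alpha\)-a.s.\ equal to their values at
\(\alpha\). Since \((a^{\zeta(\alpha)},T^{\zeta(\alpha)})\) is a normalized
certificate of \(Q_\alpha\) at \((\tau(\alpha),\alpha)\), we get
\(E^{Q_\alpha}[|K|]\le n\) and \(E^{Q_\alpha}[K\1_A]=0\). Integration with
respect to \(P(d\alpha)\) yields
\[
E^{\oP}[|K|]\le n,\qquad E^{\oP}[K\1_A]=0.
\]
Adding the two contributions proves (C2).
\end{proof}

\subsection{Proof of Theorem~\ref{theo: DPP}}
By Corollary~\ref{coro: graph},
\[
v(t,\omega)=\sup\big\{E^P[\psi]\colon(P,z)\in G_{(t,\omega)}\big\}.
\]
Thus, \(v\) is upper semianalytic by (F2) and (F3). Fix \((t,\omega)\), \(\tau\)
and \(P\in\cC(t,\omega)\).

We first show that \(E^P[\psi]\le E^P[v(\tau,X)]\), which gives \(\le\) in
\eqref{eq: DPP}. We may assume that \(E^P[\psi^-]<\infty\), as the left side is
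\(-\infty\) otherwise. Then, by Lemma~\ref{lem: conditioning},
\[
E^P[\psi]=\int E^{P_\alpha}[\psi]\,P(d\alpha)\le E^P[v(\tau,X)].
\]

Now assume the two conditions of the theorem. It remains to show that
\(E^P[v(\tau,X)]\le v(t,\omega)\), and we may suppose that
\(E^P[v(\tau,X)^-]<\infty\). For \(\varepsilon>0\), apply (F3) to \(G\) and the
function \((s,\alpha,Q,z)\mapsto E^Q[\psi]\). The resulting selector agrees with
a Borel map \(\varphi\colon\bR_+\times\Omega\to\fP(\Omega)\times Z\) outside a
null set for the \(P\)-law of \((\tau,X_{\cdot\wedge\tau})\). The map
\[
(Q_\alpha,\zeta(\alpha))\triangleq
\varphi\big(\tau(\alpha),\alpha(\,\cdot\wedge\tau(\alpha))\big)
\]
is \(\cF_\tau\)-measurable. Since \(G_{(s,\alpha)}\) and \(v(s,\alpha)\) depend
on \(\alpha\) only through its restriction to \([0,s]\), we have, for
\(P\)-a.a.\ \(\alpha\),
\[
(\tau(\alpha),\alpha,Q_\alpha,\zeta(\alpha))\in G,\qquad
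E^{Q_\alpha}[\psi]\ge\big(v(\tau(\alpha),\alpha)-\varepsilon\big)
\wedge\varepsilon^{-1}.
\]
By Lemma~\ref{lem: pasting}, \(\oP=\int Q_\alpha\,P(d\alpha)\) belongs to
\(\cC(t,\omega)\). In particular, \(E^{\oP}[\psi]\) exists, so Fubini's theorem
applies and gives
\[
v(t,\omega)\ge E^{\oP}[\psi]=\int E^{Q_\alpha}[\psi]\,P(d\alpha)
\ge E^P\big[(v(\tau,X)-\varepsilon)\wedge\varepsilon^{-1}\big].
\]
As \(\varepsilon\downarrow0\), the right side tends to \(E^P[v(\tau,X)]\) by
monotone convergence. \qed

\begin{thebibliography}{99}

\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve.
\emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

\bibitem{C} D.~Criens.
Stochastic processes under parameter uncertainty. arXiv:2209.10490.

\bibitem{CN1} D.~Criens and L.~Niemann.
Nonlinear continuous semimartingales. arXiv:2204.07823.

\bibitem{CN2} D.~Criens and L.~Niemann.
Nonlinear semimartingales and Markov processes with jumps. arXiv:2310.10546.

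\bibitem{DM} C.~Dellacherie and P.-A. Meyer.
\emph{Probabilities and Potential}. North-Holland, 1978.

\bibitem{ET} N.~El Karoui and X.~Tan.
Capacities, measurable selection and dynamic programming. Part II: Application
in stochastic control problems. arXiv:1310.3364.

\bibitem{FZ} R.~Fayvisovich and G.~\v{Z}itkovi\'c.
A framework for the dynamic programming principle and martingale-generated
control correspondences. arXiv:1801.10218.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.

\bibitem{NN13} A.~Neufeld and M.~Nutz.
Superreplication under volatility uncertainty for measurable claims.
\emph{Electron. J. Probab.} 18, 2013.

\bibitem{NN14} A.~Neufeld and M.~Nutz.
Measurability of semimartingale characteristics with respect to the probability
law. \emph{Stochastic Process. Appl.} 124:3819--3845, 2014.

\bibitem{NN17} A.~Neufeld and M.~Nutz.
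Nonlinear L\'evy processes and their characteristics.
\emph{Trans. Amer. Math. Soc.} 369:69--95, 2017.

\bibitem{NvH} M.~Nutz and R.~van Handel.
Constructing sublinear expectations on path space.
\emph{Stochastic Process. Appl.} 123:3100--3121, 2013.

\bibitem{PRS} D.~Possama\"{\i}, M.~Rodrigues and A.~Saplaouras.
Aggregation of value processes for semi-martingale BSDEs with jumps.
arXiv:2609.25126.

\bibitem{ST} H.~M. Soner and N.~Touzi.
Dynamic programming for stochastic target problems and geometric flows.
\emph{J. Eur. Math. Soc.} 4:201--236, 2002.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan.
\emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}

\end{document}
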